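\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{\textbf{Comparing predictive ability under instability\\ of any size, shape and duration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Diebold and Mariano (DM) test when the expected loss differential is unstable. We obtain its asymptotic power uniformly over all paths of the mean, and we compute exactly the largest value of the statistic that an episode of given length can generate. This yields a sharp threshold. With the Bartlett kernel and the 5\% normal critical value, the power vanishes against every very large shock that lasts less than about $2.876$ bandwidths, whereas it tends to one against some shock of any greater length. We then show that the size and local power of the test on undisturbed data can be recovered without knowing the dates of the instability. With at most $J$ episodes of at most $k$ periods in a sample of size $T$, and symmetric noise, this is possible if and only if $J^2k=o(T)$. Symmetry is not needed when $J$ is bounded.
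\end{abstract}

\section{Introduction}

A crisis may occupy a few quarters of an evaluation sample and still account for most of the forecast losses, as happened with COVID-19. It is then important to know what a test of equal predictive ability, such as that of Diebold and Mariano (1995) and Giacomini and White (2006), is measuring.

Iacone, Rossini and Viselli (2024), hereafter IRV, consider a shock of order $T^a$ to the loss differential at a single date. Their Theorem 1 shows that the shock is asymptotically irrelevant if $a<1/2$, and that the DM statistic tends to one in absolute value if $a>1/2$, so that the test never rejects. They suggest that similar conclusions hold for shocks over several dates and for the fluctuation test of Giacomini and Rossi (2010), and they advise removing the unstable period from the sample. Their theorem leaves out the case $a=1/2$, and it does not say how short an episode must be for the power to vanish.

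The mechanism, an inflated estimate of the long-run variance, is familiar from tests for structural change (Vogelsang, 1999). For the DM test, Casini, Deng and Perron (2021) and Casini and Perron (2024) give sufficient conditions for the power to vanish under nonstationary alternatives, and Harvey, Leybourne and Zu (2025) treat a time-varying mean by local demeaning. Other failures are due to strong dependence (Coroneo and Iacone, 2025) and to heavy tails (Frederiksen, Matsui and Pedersen, 2026). We are not aware of a necessary and sufficient condition for the loss of power.

In this paper we provide one. Theorem~\ref{T1} gives the power of the DM test uniformly over every path of the mean, with no restriction on its size, shape or support, and it contains the theorem of IRV as a special case. Theorem~\ref{T2} gives the exact maximum of the statistic over the shocks confined to an episode, for every sample size, bandwidth and location. Together they show that the relevant measure of duration is the ratio of the length of the episode to the bandwidth, and Theorem~\ref{T3} identifies its critical value. We also find that the fluctuation test can be consistent against shocks lasting one or two periods.

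Finally, we ask whether the advice to remove the unstable period can be followed when its dates are unknown. Theorem~\ref{T4} shows that it can, at no asymptotic cost, and determines how much instability any test can tolerate.

Section~2 presents the results, Section~3 evaluates them numerically, and Section~4 concludes. All proofs are in Appendix~A.

\section{Testing for equal predictive ability under arbitrary instability}

\subsection{Description of the environment}

Let $d_s$, $s=1,\ldots,T$, be the loss differential of two forecasts. We write $d=\mu+u$ in $\R^T$, where $u$ is zero-mean noise, and denote by $\iota$ the vector of ones. For $x\in\R^T$, with sample mean $\overline{x}$ and sample autocovariances $c_l(x)=T^{-1}\sum_{s>l}(x_s-\overline{x})(x_{s-l}-\overline{x})$, define
\[
A(x)=\sqrt{T}\,\overline{x},\qquad V(x)=c_0(x)+2\sum_{l=1}^{M-1}\frac{M-l}{M}c_l(x),\qquad t(x)=\frac{A(x)}{V(x)^{1/2}},
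\]
where the bandwidth $M$ is an integer in $[1,T]$. The DM statistic is $t_{DM}=t(d)$, and we read $t_{DM}>z$ as $A(d)>zV(d)^{1/2}$. Throughout, $Z$ is standard normal with distribution function $\Phi$, and $B$ is a standard Brownian motion. Each result uses only some of the following conditions, in which $\sigma>0$.

\medskip\noindent\textbf{Assumption U}
\begin{itemize}\itshape
\item[(U.1)] $E(w'u)^2\le\Lambda\,w'w$ for some constant $\Lambda$, all $T$ and all $w\in\R^T$;
\item[(U.2)] $A(u)\to_d\sigma Z$;
\item[(U.3)] $M/T\to0$ and $V(u)\to_p\sigma^2$;
\item[(U.4)] $T^{-1/2}\sum_{s\le \rho T}u_s\Rightarrow\sigma B(\rho)$ on $[0,1]$.
\end{itemize}

\begin{remark}
U.1--U.3 hold under Assumption GW of IRV, with its moment bound taken uniformly in $s$, limiting variance $\sigma^2>0$, $M\to\infty$ and $M/T\to0$. In that case $u_s$ is an $L_2$-mixingale of size $-1/2$, so U.1 follows from the inequality of McLeish (1975, Theorem 1.6). U.2 and U.3 are the central limit theorem and the consistency result on which IRV also rely; see White (2001, Theorem 5.20) and de Jong and Davidson (2000). U.4 is the usual condition for the fluctuation test and for fixed-smoothing critical values (Kiefer and Vogelsang, 2005).
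\end{remark}

\subsection{The power function of the Diebold and Mariano test}

An \emph{episode} is a set $I=\{i+1,\ldots,i+k\}\subset\{1,\ldots,T\}$ with $1\le k<T$, and $\R^I$ denotes the vectors that vanish outside $I$. The bandwidth and the episode are nonrandom and may depend on $T$.

\begin{theorem}\label{T1}
Fix $z\in\R$.
\begin{itemize}
\item[(i)] Under U.1--U.3,
\[
\sup_{\mu\in\R^T}\left|P(t_{DM}>z)-\Phi\!\left(\frac{A(\mu)-z\sqrt{\sigma^2+V(\mu)}}{\sigma}\right)\right|\to0 .
\]
\item[(ii)] Under U.4, if $M/T\to b\in(0,1]$ and $\varepsilon\sim N(0,I_T)$,
\[
\sup_{\mu\in\R^T}\left|P(t_{DM}>z)-E\,\Phi\!\left(\frac{A(\mu)-z\sqrt{V(\mu+\sigma\varepsilon)}}{\sigma}\right)\right|\to0 .
\]
\item[(iii)] Under U.1--U.3, if $k/T\to0$,
\[
\sup_{\nu\in\R^I}\left|\sqrt{V(u+\nu)}-\sqrt{\sigma^2+V(\nu)}\right|\to_p0 .
\]
\end{itemize}
\end{theorem}

The lower tail follows on replacing $d$ by $-d$. Part (iii) holds path by path, so it extends the approximation of the denominator to random shocks that depend on $u$ in any way.

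\begin{remark}
By part (i), the two-sided test with critical value $z>0$ is consistent against a sequence of mean paths if and only if
\[
|A(\mu)|-z\sqrt{\sigma^2+V(\mu)}\to+\infty,
\]
and its power vanishes if and only if this quantity tends to $-\infty$. The proof of part (i) applies to any estimate $V(x)=x'Qx$ with $Q$ positive semidefinite and largest eigenvalue tending to zero, so it is not specific to the Bartlett kernel.
\end{remark}

The model of IRV is
\begin{equation}\label{model}
d=\delta_1T^{-1/2}\iota+\nu+u ,
\end{equation}
with $\nu$ equal to $\delta_2T^a$ at one date and to zero elsewhere.

\begin{corollary}\label{C1}
Under U.1--U.3, in the model of IRV with $\delta_2\neq0$,
\[
t_{DM}\to_d\begin{cases}Z+\delta_1/\sigma,&a<1/2,\\[2pt]
(\sigma Z+\delta_1+\delta_2)/\sqrt{\sigma^2+\delta_2^2},&a=1/2,\\[2pt]
\operatorname{sign}(\delta_2),&a>1/2.\end{cases}
\]
If $\delta_1=0$ and $z>0$, the supremum of $P(|t_{DM}|>z)$ over all nonrandom one-date shocks converges to the nominal size $2\Phi(-z)$ if and only if $z\ge\sqrt3$.
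\end{corollary}

\begin{remark}
Thus, at levels up to $8.3\%$, no one-date shock of any magnitude raises the limiting power above the size. The constant $\sqrt3$ also arises for the $t$ test with unequal variances (Bakirov and Sz\'ekely, 2006). Theorem~\ref{T1} also covers the case in which $\delta_1T^{-1/2}$ is replaced by a fixed advantage $m\ne0$. The test then remains consistent for $a<1$, while $t_{DM}\to_p(m+\delta_2)/|\delta_2|$ for $a=1$.
\end{remark}

\subsection{How brief must the instability be?}

We now let $\nu$ in \eqref{model} be any vector in $\R^I$. The relevant quantity is
\[
\Gamma=\max\{t(\nu)^2:\ \nu\in\R^I,\ \nu\ne0\}.
\]
For $\lambda\ge0$ and $q=\lfloor\lambda\rfloor$, let
\[
C(\lambda)=\frac{(q+1)(q+2)}{2q+2-\lambda}.
\]
This function is continuous and increasing, and it equals $1+\lambda$ at the integers.

\begin{theorem}\label{T2}
Let $\lambda_T=(k-1)/M$. The following hold for every $T$, $M$ and $I$.
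\begin{itemize}
\item[(i)] $|\Gamma^{-1/2}-C(\lambda_T)^{-1/2}|\le(M/T)^{1/2}$.
\item[(ii)] If $I\subset[M,T-M+1]$, then
\[
\frac1\Gamma=\frac1{C(\lambda_T)}-\frac MT-\frac{M^2-1}{3T^2}.
\]
\item[(iii)] In general, let $F=\mathbb Z\setminus\{i+1,\ldots,i+k-1\}$. For $j\in F$, let $j^+$ be the first of $j+M,j+2M,\ldots$ that belongs to $F$, and let $g_j=1(j\ge i+k)-\min\{\max(j,0),T\}/T$. Then
\[
\frac1\Gamma=\sum_{j\in F}\frac{(g_{j^+}-g_j)^2}{j^+-j}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The constant $1/C(\lambda)$ is the least variance of a linear unbiased estimate of a mean under a triangular correlation function. That problem belongs to the theory of optimal design: see H\'ajek (1956) for convex correlation functions, and Zhigljavsky, Dette and Pepelyshev (2010) for the triangular one, whose optimal design is the continuous-time version of the shape \eqref{comb} below. What we add is the connection with the DM test and the exact effect of demeaning.
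\end{remark}

We call a shock \emph{large} if $V(\nu)\to_p\infty$, which for one date corresponds to $a>1/2$. For $z>1$, the solution of $C(\lambda)=z^2$ is
\[
\lambda^*(z)=\lfloor z^2\rfloor\left(2-\frac{\lfloor z^2\rfloor+1}{z^2}\right).
\]

\begin{theorem}\label{T3}
Consider \eqref{model} with $\nu\in\R^I$, assume U.1, and fix $z>0$.
\begin{itemize}
\item[(i)] For any bandwidth and any large shock, possibly dependent on $u$,
\[
t_{DM}=t(\nu)(1+o_p(1))+o_p(1).
\]
If $\limsup\Gamma<z^2$, then $P(|t_{DM}|>z)\to0$ for every large shock. If $\liminf\Gamma>z^2$, then $P(|t_{DM}|>z)\to1$ for some large nonrandom shock.
\item[(ii)] Let $z>1$, $M/T\to0$ and $\lambda_T\to\lambda\in[0,\infty]$. The first case of (i) occurs if $\lambda<\lambda^*(z)$. The second occurs if $\lambda>\lambda^*(z)$, and the shock can then be taken nonnegative.
\item[(iii)] If U.2 and U.3 also hold, then, over nonrandom shocks of all magnitudes,
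\[
\sup_{\nu\in\R^I}P(t_{DM}>z)=o(1)+\begin{cases}\Phi\big(\delta_1/\sigma-\sqrt{z^2-\Gamma}\big),&\Gamma\le z^2,\\ 1,&\Gamma>z^2.\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}
An episode that is a vanishing fraction of the sample need not destroy the power: it only has to last a few bandwidths for some large shock to be detected. Part (i) also applies with fixed-smoothing bandwidths and critical values, using the exact $\Gamma$ of Theorem~\ref{T2}.
\end{remark}

\subsection{The Giacomini and Rossi fluctuation test}

For $\kappa\in(0,1/2]$ and $n=\lfloor\kappa T\rfloor$, the fluctuation statistic is
\[
FL_\kappa=\max_{0\le j\le T-n}\ \frac{|d_{j+1}+\cdots+d_{j+n}|}{\sqrt{n\,V(d)}} .
\]

\begin{corollary}\label{C2}
Consider \eqref{model} with a large shock $\nu\in\R^I$, and assume U.1, U.4 and $M/T\to0$.
\begin{itemize}
\item[(i)] If $\nu$ does not change sign and $k\le n$, then $FL_\kappa=\kappa^{-1/2}|t(\nu)|(1+o_p(1))+o_p(1)$. In particular, $FL_\kappa\to_p\kappa^{-1/2}$ if $k=1$.
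\item[(ii)] If $k=2$, the two values of $\nu$ sum to zero and $M\to\infty$, then $FL_\kappa\to_p\infty$, while $t_{DM}\to_p0$.
\end{itemize}
\end{corollary}

\begin{remark}
Let $c_\kappa$ be the critical value of the test. For shocks of constant sign and $\sqrt\kappa\,c_\kappa>1$, the critical duration is $\lambda^*(\sqrt\kappa\,c_\kappa)$, in line with Remark 2 of IRV. However, $\sqrt\kappa\,c_\kappa$ is a quantile of $\sup_\rho|B(\rho+\kappa)-B(\rho)|$, and so it tends to zero with $\kappa$. For every sufficiently small fixed $\kappa$ the test is therefore \emph{consistent} against the one-date shock with $a>1/2$. Part (ii) is a second exception, and it holds for the usual values of $\kappa$ as well.
\end{remark}

\subsection{Recovering the power when the dates are not known}

We now treat the instability as a nuisance and test $\delta_1=0$ in \eqref{model}, that is, equal predictive ability in normal times. This complements the $S$ and MAX diagnostics of IRV, which aim to detect the instability itself. Let $\mathcal C(J,k)$, with $J\ge1$, be the set of vectors that vanish outside some union of at most $J$ intervals of at most $k$ dates each. Our benchmark is the infeasible statistic
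\[
t_0=\{\delta_1+A(u)\}/\sigma ,
\]
to which $t_{DM}$ is asymptotically equivalent when $\nu=0$.

Choose a block length $\ell\ge k$ such that $\ell\to\infty$ and $G=\lfloor T/\ell\rfloor\to\infty$, and let $D_g=\ell^{-1/2}\sum_{s=(g-1)\ell+1}^{g\ell}d_s$ for $g=1,\ldots,G$. Let $\mathcal D$ index the $2J$ largest values of $|D_g|$, and let $\psi_c(x)=\max\{-c,\min(x,c)\}$. The trimmed and the clipped statistics are
\[
t_{TR}=\frac{\sum_{g\notin\mathcal D}D_g}{\big(\sum_{g\notin\mathcal D}D_g^2\big)^{1/2}},\qquad
t_{CL}=\frac{\sum_{g}\psi_c(D_g)}{\big(\sum_{g}\psi_c(D_g)^2\big)^{1/2}} .
\]
They combine inference from block means (Ibragimov and M\"uller, 2010) with classical devices of robust estimation (Huber, 1964; Lugosi and Mendelson, 2021).

\medskip\noindent\textbf{Assumption SM} \textit{The process $u_s$ has zero mean and $\sup_sE|u_s|^r<\infty$ for some $r>2$. It is strong mixing with $\alpha(n)=O(n^{-\theta})$ for some $\theta>r/(r-2)$, and $Var(A(u))\to\sigma^2>0$.}

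\medskip This is implied by the strong mixing version of the conditions of IRV, and it does not require stationarity. It gives $t_0\to_dZ+\delta_1/\sigma$ (White, 2001, Theorem 5.20). Fix $p$ with $2<p<2r\theta/(r+2\theta)$, and let $\gamma=(p-2)/(2p-2)$.

\begin{theorem}\label{T4}
Consider \eqref{model}, where $J$ and $k$ may depend on $T$.
\begin{itemize}
\item[(i)] Under SM, if $J=o(G^\gamma)$, then $\sup_{\nu\in\mathcal C(J,k)}|t_{TR}-t_0|\to_p0$.
\item[(ii)] Under SM, if $u$ and $-u$ have the same distribution, $c\to\infty$ and $Jc=o(G^{1/2})$, then $\sup_{\nu\in\mathcal C(J,k)}|t_{CL}-t_0|\to_p0$.
\item[(iii)] Let $u\sim N(0,I_T)$ and $\liminf J^2k/T>0$. Take any sequence of tests whose rejection probability at $\nu=0$ converges to $P(|Z+\delta_1|>z)$ for $\delta_1\in\{0,\delta,-\delta\}$, where $\delta,z>0$. Then, at $\delta_1=0$, the supremum of its rejection probability over nonrandom $\nu\in\mathcal C(J,k)$ tends to one.
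\end{itemize}
\end{theorem}

\begin{remark}
If $\eta=J^2k/T\to0$, the choices $\ell=\lceil k\eta^{-1/2}\rceil$ and $c=(G/J^2)^{1/4}$ satisfy (ii). Hence $J^2k=o(T)$ is necessary and sufficient for one test to attain the benchmark over all symmetric noise satisfying SM. Symmetry holds, for example, when the two sequences of forecast errors are exchangeable. In the same way, (i) applies whenever $J=o((T/k)^\gamma)$. For bounded $J$, the condition $k=o(T)$ is therefore necessary and sufficient without symmetry.

Both tests need upper bounds on $J$ and $k$, and some bound is unavoidable. Applying (iii) with $J=1$ and $k=\lfloor\epsilon T\rfloor$, and letting $\epsilon\to0$ slowly, shows that no test attains the benchmark for all sequences $k=o(T)$ at once.
\end{remark}

\begin{remark}
For independent data with isolated outliers, see Oliveira, Orenstein and Rico (2025) on the trimmed mean, and Kotekal and Gao (2024) on optimal rates under Gaussian mean shifts. When $J\to\infty$ and the noise is asymmetric, there is a gap between our conditions in (i) and (iii). It narrows as $r$ and $\theta$ grow, because $\gamma$ can then be taken close to $1/2$, but we do not determine the exact boundary in this case.
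\end{remark}

\section{Numerical illustration}

All figures in this section are computed from the formulas above, without simulation.

For two-sided tests at the 10\%, 5\% and 1\% levels, $\lambda^*$ equals $1.782$, $2.876$ and $5.670$. For the fluctuation test with $\kappa=0.3$ and $c_\kappa=3.012$, as used by IRV, it equals $1.795$. With $z=1.96$ and $\delta_1=0$, the maximal upper-tail rejection probability in Theorem~\ref{T3}(iii) tends to $0.046$, $0.087$ and $0.179$ for $\lambda=0$, $1$ and $2$. It approaches $1/2$ as $\lambda$ rises to $\lambda^*$, and then jumps to one.

Table~\ref{tab} reports the exact bound for the sample size of the Monte Carlo study of IRV.

\begin{table}[h]
\centering
\caption{Largest value $\sqrt\Gamma$ of $|t(\nu)|$ for an interior episode of length $k$, when $T=80$.}\label{tab}
\begin{tabular}{lccccccc}
\toprule
$k$&1&2&3&4&6&8&12\\
\midrule
$M=2$&1.01&1.17&1.45&1.60&1.94&2.24&2.78\\
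$M=4$&1.03&1.10&1.20&1.32&1.57&1.76&2.13\\
$M=8$&1.06&1.09&1.14&1.19&1.31&1.48&1.73\\
\bottomrule
\end{tabular}
\end{table}

In their application to US nominal GDP, $T=83$, $M=2$, and the episode consists of the last three quarters. Theorem~\ref{T2}(iii) gives $1/\Gamma=3318.75/83^2$, so $\sqrt\Gamma=1.44$, against their critical value of $2.032$. Whatever its shape, a shock in those quarters that dominates the rest of the sample cannot lead to a rejection.

\section{Conclusions}

The asymptotic power of the DM test depends on the path of the mean only through two numbers, $A(\mu)$ and $V(\mu)$. Whether a very large shock can be detected is decided by its duration relative to the bandwidth, and for the Bartlett kernel the critical duration is explicit. The loss of power is not intrinsic to the testing problem: discarding the most extreme blocks restores the size and local power of the undisturbed test for any bounded number of short episodes. That last result is asymptotic, and the choice of block length in small samples remains to be studied.

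\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bakirov, N. K. and G. J. Sz\'ekely (2006). Student's $t$-test for Gaussian scale mixtures. \emph{Journal of Mathematical Sciences} 139.

Casini, A., T. Deng and P. Perron (2021). Theory of low frequency contamination from nonstationarity and misspecification: consequences for HAR inference. arXiv:2103.01604.

Casini, A. and P. Perron (2024). Prewhitened long-run variance estimation robust to nonstationarity. \emph{Journal of Econometrics} 242.

Coroneo, L. and F. Iacone (2025). Testing for equal predictive accuracy with strong dependence. \emph{International Journal of Forecasting} 41.

Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and its Applications} 13.

de Jong, R. M. and J. Davidson (2000). Consistency of kernel estimators of heteroscedastic and autocorrelated covariance matrices. \emph{Econometrica} 68.

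Diebold, F. X. and R. S. Mariano (1995). Comparing predictive accuracy. \emph{Journal of Business \& Economic Statistics} 13.

Frederiksen, J. F., M. Matsui and R. S. Pedersen (2026). Heavy tails and predictive ability testing. arXiv:2605.16866.

Giacomini, R. and B. Rossi (2010). Forecast comparisons in unstable environments. \emph{Journal of Applied Econometrics} 25.

Giacomini, R. and H. White (2006). Tests of conditional predictive ability. \emph{Econometrica} 74.

H\'ajek, J. (1956). Linear estimation of the mean value of a stationary random process with convex correlation function. \emph{Czechoslovak Mathematical Journal} 6.

Harvey, D. I., S. J. Leybourne and Y. Zu (2025). Testing for equal average forecast accuracy in possibly unstable environments. \emph{Journal of Business \& Economic Statistics} 43.

Huber, P. J. (1964). Robust estimation of a location parameter. \emph{Annals of Mathematical Statistics} 35.

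Iacone, F., L. Rossini and A. Viselli (2024). Comparing predictive ability in presence of instability over a very short time. arXiv:2405.11954.

Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business \& Economic Statistics} 28.

Ingster, Yu. I. and I. A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

Kiefer, N. M. and T. J. Vogelsang (2005). A new asymptotic theory for heteroskedasticity-autocorrelation robust tests. \emph{Econometric Theory} 21.

Kotekal, S. and C. Gao (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.

Lugosi, G. and S. Mendelson (2021). Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Annals of Statistics} 49.

McLeish, D. L. (1975). A maximal inequality and dependent strong laws. \emph{Annals of Probability} 3.

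Oliveira, R. I., P. Orenstein and Z. F. Rico (2025). Finite-sample properties of the trimmed mean. arXiv:2501.03694.

Shao, Q.-M. and H. Yu (1996). Weak convergence for weighted empirical processes of dependent sequences. \emph{Annals of Probability} 24.

Vogelsang, T. J. (1999). Sources of nonmonotonic power when testing for a shift in mean of a dynamic time series. \emph{Journal of Econometrics} 88.

White, H. (2001). \emph{Asymptotic Theory for Econometricians}, revised edition. Academic Press.

Zhigljavsky, A., H. Dette and A. Pepelyshev (2010). A new approach to optimal design for linear models with correlated observations. \emph{Journal of the American Statistical Association} 105.

\endgroup

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Appendix}

\noindent\textbf{Preliminaries}

Let $K$ be the $T\times T$ matrix with entries $(1-|s-s'|/M)_+$, and write $\langle x,y\rangle=x'Ky$ and $\|x\|^2=\langle x,x\rangle$. Let $\Pi=I_T-\iota\iota'/T$ and $Q=\Pi K\Pi/T$. Then
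\[
V(x)=x'Qx=\|\Pi x\|^2/T,\qquad t(x)^2=(\iota'x)^2/\|\Pi x\|^2 .
\]
A \emph{window} $W$ is a set of $M$ consecutive integers. We write $x(W)=\sum_{s\in W}x_s$, with $x_s=0$ outside the sample. Two dates $s,s'$ lie together in exactly $(M-|s-s'|)_+$ windows, so
\begin{equation}\label{win}
\langle x,y\rangle=M^{-1}\sum_Wx(W)y(W).
\end{equation}
Hence $K$ is positive definite (consider the window that ends at the first nonzero entry of $x$). It follows that $V^{1/2}$ is a seminorm that vanishes exactly on the constant vectors.

The row sums of $K$ are at most $M$. Therefore the eigenvalues of $Q$ are at most $M/T$, and $\|\iota\|^2\le TM$, which gives
\begin{equation}\label{cen}
\|x-\Pi x\|\le|\iota'x|\,(M/T)^{1/2}.
\end{equation}
Finally, $\operatorname{tr}Q\le\operatorname{tr}K/T=1$. Applying U.1 to the eigenvectors of $Q$, we obtain for every bandwidth
\begin{equation}\label{EV}
EV(u)\le\Lambda .
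\end{equation}

\medskip\noindent\textbf{Proof of Theorem~\ref{T1}}

\emph{(i)} Let $R_\mu=\sqrt{V(\mu+u)}-\sqrt{\sigma^2+V(\mu)}$. Since $V(\mu+u)=V(\mu)+2\mu'Qu+V(u)$ and $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$,
\begin{equation}\label{R}
|R_\mu|\le\frac{|V(u)-\sigma^2|}{\sigma}+\frac{2|\mu'Qu|}{\sqrt{\sigma^2+V(\mu)}} .
\end{equation}
The first term is $o_p(1)$ and does not depend on $\mu$. For the second, U.1 gives
\[
E(\mu'Qu)^2\le\Lambda\,\mu'Q^2\mu\le\Lambda(M/T)V(\mu).
\]
Thus $\sup_\mu P(|R_\mu|>\eta)\to0$ for every $\eta>0$. The event $t_{DM}>z$ is
\[
A(u)-zR_\mu>z\sqrt{\sigma^2+V(\mu)}-A(\mu),
\]
and the right-hand side is nonrandom. By U.2 and P\'olya's theorem, the distribution function of $A(u)$ converges uniformly to that of $\sigma Z$, which is Lipschitz. The claim follows.

\emph{(ii)} By U.4 and the Skorokhod representation, we may define a copy of $u$ for each $T$, together with $B$, on one probability space so that
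\[
\Delta=\max_{j\le T}\Big|T^{-1/2}\sum_{s\le j}u_s-\sigma B(j/T)\Big|\to_p0 .
\]
Let $\varepsilon_s=\sqrt T\{B(s/T)-B((s-1)/T)\}$ and $e=u-\sigma\varepsilon$. Then $|A(e)|\le\Delta$ and $|(\Pi e)(W)|\le3\Delta\sqrt T$ for every window. At most $2T$ windows meet the sample, so \eqref{win} gives $V(e)\le18\Delta^2T/M\to_p0$.

By the triangle inequality for $V^{1/2}$, the variable $A(d)-zV(d)^{1/2}$ differs from
\[
Y_\mu=A(\mu)+\sigma A(\varepsilon)-zV(\mu+\sigma\varepsilon)^{1/2}
\]
by at most $\Delta+|z|V(e)^{1/2}$, which is $o_p(1)$ and does not depend on $\mu$. Now $A(\varepsilon)$ is standard normal and independent of $\Pi\varepsilon$, and hence of $V(\mu+\sigma\varepsilon)$. So $P(Y_\mu>0)$ is the expectation in the statement, and $P(|Y_\mu|\le\eta)\le\eta/\sigma$ for all $\mu$. This proves (ii).

\emph{(iii)} Let $\rho^2=(k+M)/T\to0$ and $\nu\in\R^I$. Fewer than $k+M$ windows meet $I$, and $M\iota'\nu=\sum_W\nu(W)$. By the Cauchy--Schwarz inequality and \eqref{win}, $M(\iota'\nu)^2\le(k+M)\|\nu\|^2$. Then \eqref{cen} gives $\|\nu-\Pi\nu\|\le\rho\|\nu\|$, and so $\|\nu\|\le\sqrt{TV(\nu)}/(1-\rho)$ once $\rho<1$.

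Let $Y^2=M^{-1}\sum_{W\cap I\ne\emptyset}(\Pi u)(W)^2$. By U.1 each summand has expectation at most $\Lambda M$, so $EY^2\le\Lambda\rho^2T$. Using \eqref{win} again,
\[
T|\nu'Qu|\le|\langle\nu,\Pi u\rangle|+|\langle\Pi\nu-\nu,\Pi u\rangle|\le\|\nu\|\,(Y+\rho\|\Pi u\|).
\]
Therefore
\[
|\nu'Qu|\le V(\nu)^{1/2}\;\frac{T^{-1/2}Y+\rho V(u)^{1/2}}{1-\rho}.
\]
The last factor is $O_p(\rho)$ and does not depend on $\nu$. We conclude by \eqref{R}. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{C1}}

For a one-date shock, $\|\nu\|=|\iota'\nu|$. By \eqref{cen}, $V(\nu)=A(\nu)^2(1+o(1))$, uniformly in the date and the magnitude. In the model of IRV, $A(\nu)=\delta_2T^{a-1/2}$, $A(\mu)=\delta_1+A(\nu)$ and $V(\mu)=V(\nu)$. The three limits follow from Theorem~\ref{T1}(i).

Let $\delta_1=0$ and write $|A(\nu)|=\sigma\sinh x$ with $x\ge0$. By Theorem~\ref{T1}(i), $P(|t_{DM}|>z)$ converges, for each $x$, to
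\[
g(x)=\Phi(\sinh x-z\cosh x)+\Phi(-\sinh x-z\cosh x).
\]
If $z>1$ the convergence is uniform in $x$, because both normal probabilities in Theorem~\ref{T1}(i) then vanish as $x\to\infty$, uniformly in large $T$. Note that $g(0)=2\Phi(-z)$.

Put $y=z\tanh x$. Differentiation shows that $g'(x)$ has the sign of
\[
(1-y)\exp(2z\sinh x\cosh x)-(1+y).
\]
This is negative if $y\ge1$. Since $z\sinh x\cosh x=y/(1-y^2/z^2)$, for $0<y<1$ it has the sign of
\[
\frac{y}{1-y^2/z^2}-\frac12\log\frac{1+y}{1-y}=\sum_{j\ge1}\Big(\frac1{z^{2j}}-\frac1{2j+1}\Big)y^{2j+1}.
\]
If $z^2\ge3$, no coefficient is positive, because $3^j\ge2j+1$, and so $\sup g=g(0)$. If $z^2<3$, the first coefficient is positive, and so $g(x)>g(0)$ for small $x>0$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{T2}}

Write $\lambda=\lambda_T$ and $q=\lfloor\lambda\rfloor$, and let $\mathbf e_s$ be the $s$-th unit vector. Define the nonnegative vector
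\begin{equation}\label{comb}
\nu^*=\sum_{j=0}^q(q+1-j)\,(\mathbf e_{i+1+jM}+\mathbf e_{i+k-jM}).
\end{equation}
It belongs to $\R^I$ because $qM\le k-1$, and $\iota'\nu^*=(q+1)(q+2)$. For $x\in[0,q+1]$, linear interpolation gives
\[
\sum_{j=0}^q(q+1-j)(1-|x-j|)_+=q+1-x .
\]
For $s\in I$ we apply this with $x=(s-i-1)/M$ and with $\lambda-x$, and obtain $(K\nu^*)_s=2q+2-\lambda$. Hence $\langle\nu,\nu^*\rangle=(2q+2-\lambda)\,\iota'\nu$ for all $\nu\in\R^I$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cap}
\min\{\|\nu\|^2:\ \nu\in\R^I,\ \iota'\nu=1\}=1/C(\lambda),
\end{equation}
and the minimum is attained at a multiple of $\nu^*$. By homogeneity, $1/\Gamma$ is the minimum of $\|\Pi\nu\|^2$ over the same set.

\emph{(i)} On this set, $\|\Pi\nu\|$ and $\|\nu\|$ differ by at most $(M/T)^{1/2}$, by \eqref{cen}. The claim follows from \eqref{cap}. The same argument gives
\begin{equation}\label{star}
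|t(\nu^*)^{-1}-C(\lambda)^{-1/2}|\le(M/T)^{1/2}.
\end{equation}

\emph{(ii)} Here $(K\iota)_s=M$ for all $s\in I$. Moreover,
\[
\|\iota\|^2=T+2\sum_{l=1}^{M-1}(1-l/M)(T-l)=TM-(M^2-1)/3 .
\]
For $\iota'\nu=1$ it follows that
\[
\|\Pi\nu\|^2=\|\nu\|^2-\frac{2M}T+\frac{\|\iota\|^2}{T^2}=\|\nu\|^2-\frac MT-\frac{M^2-1}{3T^2},
\]
and we apply \eqref{cap}.

\emph{(iii)} Let $\iota'\nu=1$ and $X_j=\sum_{s\le j}(\Pi\nu)_s$ for $j\in\mathbb Z$. Then $X_j=g_j$ for $j\in F$, while $X_{i+1},\ldots,X_{i+k-1}$ range freely over $\R^{k-1}$ as $\nu$ varies. By \eqref{win},
\[
\|\Pi\nu\|^2=M^{-1}\sum_{j\in\mathbb Z}(X_{j+M}-X_j)^2 .
\]
We group the increments into the chains $j,j+M,\ldots,j^+$, for $j\in F$. Each chain has $(j^+-j)/M$ increments, which sum to $g_{j^+}-g_j$, and each free variable belongs to exactly one chain. The contribution of a chain is smallest when its increments are equal, and it is then $(g_{j^+}-g_j)^2/(j^+-j)$. \qed

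\medskip\noindent\textbf{Proof of Theorem~\ref{T3}}

\emph{(i)} By the triangle inequality and \eqref{EV}, $|V(d)^{1/2}-V(\nu)^{1/2}|\le V(u)^{1/2}=O_p(1)$. By U.1, $A(d)=A(\nu)+O_p(1)$. Dividing both by $V(\nu)^{1/2}$ gives the expansion. The first conclusion follows from $t(\nu)^2\le\Gamma$. For the second, take a maximiser of $t(\nu)^2$ and scale it so that $V(\nu)=T$.

\emph{(ii)} By Theorem~\ref{T2}(i) and \eqref{star}, both $\Gamma$ and $t(\nu^*)^2$ tend to $C(\lambda)$, where $C(\infty)=\infty$. The function $C$ is increasing, $C(\lambda^*(z))=z^2$, and $\nu^*$ is nonnegative.

\emph{(iii)} Among shocks with $V(\nu)=v$, the largest value of $A(\nu)$ is $\sqrt{\Gamma v}$. By Theorem~\ref{T1}(i), the supremum is, up to $o(1)$,
\[
\sup_{v\ge0}\Phi\Big(\big\{\delta_1+\sqrt{\Gamma v}-z\sqrt{\sigma^2+v}\big\}/\sigma\Big).
\]
This equals one if $\Gamma>z^2$. If $\Gamma\le z^2$, the Cauchy--Schwarz inequality gives
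\[
\sqrt{\Gamma v}+\sigma\sqrt{z^2-\Gamma}\le z\sqrt{\sigma^2+v}.
\]
Equality holds at $v=\sigma^2\Gamma/(z^2-\Gamma)$ when $\Gamma<z^2$, and the difference between the two sides vanishes as $v\to\infty$ when $\Gamma=z^2$. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{C2}}

Let $S(\nu)=\max_j|\nu_{j+1}+\cdots+\nu_{j+n}|$. By U.4, the numerator of $FL_\kappa$ is $S(\nu)+O_p(\sqrt T)$. As in the previous proof,
\[
FL_\kappa=\frac{S(\nu)}{\sqrt{nV(\nu)}}\,(1+o_p(1))+o_p(1).
\]
In case (i), $S(\nu)=|\iota'\nu|$, and $t(\nu)^2=\Gamma\to1$ when $k=1$. In case (ii), let the two values be $\pm w$. Then $t(\nu)=0$ and $V(\nu)=2w^2/(MT)$. Since $2n\le T$, some run of $n$ dates contains exactly one of the two, so $S(\nu)=|w|$. Thus $S(\nu)^2/(nV(\nu))=MT/(2n)\to\infty$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{T4}}

We use two published inequalities.
\begin{itemize}
\item Davydov (1968): if $U$ and $U'$ are functions of parts of the process that are $n$ dates apart, then $|Cov(U,U')|$ is at most a universal constant times $\alpha(n)^{1-2/r}(E|U|^rE|U'|^r)^{1/r}$. If $|U|,|U'|\le L$, it is at most $4L^2\alpha(n)$.
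\item Shao and Yu (1996, Theorem 4.1): if $2<p<r$, $\sup_sE|u_s|^r<\infty$ and $\alpha(n)=O(n^{-\theta})$ with $\theta>pr/\{2(r-p)\}$, then $E|u_{j+1}+\cdots+u_{j+n}|^p=O(n^{p/2})$ uniformly in $j$.
\end{itemize}
Our choice of $p$ meets the last condition. Let $\beta=\theta(1-2/r)>1$. Define $\xi_g$ as $D_g$ with $u$ in place of $d$, and let $X_g=\xi_g+h$ with $h=\delta_1(\ell/T)^{1/2}$. Then $E|\xi_g|^p$ and $E|X_g|^p$ are bounded uniformly in $g$ and $T$.

Since $\ell\ge k$, the set $\mathcal B$ of blocks that meet the support of $\nu$ has at most $2J$ elements, and $D_g=X_g$ for $g\notin\mathcal B$.

\emph{The undisturbed blocks.} We first show that
\begin{equation}\label{clean}
G^{-1/2}\sum_gX_g=\sigma t_0+o_p(1),\qquad G^{-1}\sum_gX_g^2\to_p\sigma^2 .
\end{equation}
The first statement holds because $G\ell/T\to1$ and, as $|Eu_su_{s+n}|=O(n^{-\beta})$, the sum of the omitted $u_s$ has variance $O(\ell)=o(T)$.

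For the second, at most $G\min(n,\ell)$ pairs $(s,s+n)$ lie in different blocks. So $G^{-1}\sum_gE\xi_g^2$ differs from $Var(G^{-1/2}\sum_g\xi_g)=\sigma^2+o(1)$ by
\[
O\Big(\sum_{n\ge1}\min(n/\ell,1)\,n^{-\beta}\Big)=o(1).
\]
For fixed $L$, the variance of $G^{-1}\sum_g\min(\xi_g^2,L)$ is at most $L^2\{3/G+4\alpha(\ell)\}\to0$, while $E(\xi_g^2-L)_+=O(L^{1-p/2})$ uniformly in $g$ and $T$. Letting $L\to\infty$ gives $G^{-1}\sum_g\xi_g^2\to_p\sigma^2$. Since $h\to0$, \eqref{clean} follows.

\emph{(i)} Let $S$ be the sum of the $2J$ largest values of $|X_g|$, which does not depend on $\nu$. By H\"older's inequality and $J=o(G^\gamma)$,
\[
S\le(2J)^{1-1/p}\Big(\sum_g|X_g|^p\Big)^{1/p}=O_p(J^{1-1/p}G^{1/p})=o_p(G^{1/2}).
\]
The set $\mathcal D$ has at least as many elements as $\mathcal B$. So each $g\in\mathcal B\setminus\mathcal D$ can be matched with a distinct $g'\in\mathcal D\setminus\mathcal B$, and then $|D_g|\le|D_{g'}|=|X_{g'}|$. It follows that $\sum_{g\in\mathcal B\setminus\mathcal D}|D_g|\le S$. For $j=1,2$,
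\[
\Big|\sum_{g\notin\mathcal D}D_g^j-\sum_gX_g^j\Big|\le\sum_{g\in\mathcal B\setminus\mathcal D}|D_g|^j+\sum_{g\in\mathcal B}|X_g|^j+\sum_{g\in\mathcal D}|X_g|^j\le3S^j .
\]
Together with \eqref{clean}, this proves (i).

\emph{(ii)} Replacing $D_g$ by $X_g$ changes $\sum_g\psi_c(D_g)$ by at most $4Jc=o(G^{1/2})$, and $\sum_g\psi_c(D_g)^2$ by at most $2Jc^2=o(G)$, whatever $\nu$ is. Also $0\le X_g^2-\psi_c(X_g)^2\le c^{2-p}|X_g|^p$, so $G^{-1}\sum_g\psi_c(X_g)^2\to_p\sigma^2$.

With $f(x)=x-\psi_c(x)$, it remains to show that $G^{-1/2}\sum_gf(X_g)\to_p0$. We have $|f(X_g)-f(\xi_g)|\le|h|\,1(|\xi_g|>c-|h|)$ and $G^{1/2}|h|\le|\delta_1|$. Hence
\[
E\Big|G^{-1/2}\sum_g\{f(X_g)-f(\xi_g)\}\Big|=O(c^{-p})\to0 .
\]
By symmetry, $Ef(\xi_g)=0$. Moreover $Ef(\xi_g)^2=O(c^{2-p})$ and, by Minkowski's inequality, $(E|f(\xi_g)|^r)^{1/r}=O(\ell^{1/2})$. We bound the covariances of equal or adjacent blocks by the Cauchy--Schwarz inequality, and the others by Davydov's inequality. This gives
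\[
E\Big(G^{-1/2}\sum_gf(\xi_g)\Big)^2=O(c^{2-p})+O\Big(\ell\sum_{j\ge1}(j\ell)^{-\beta}\Big)=O(c^{2-p}+\ell^{1-\beta})\to0 .
\]

\emph{(iii)} Let $\varphi\in[0,1]$ be the test, let $\varphi^*=1(|A(d)|>z)$, and let $E_0$ denote expectation under $\delta_1=0$, $\nu=0$. We first show that $\varphi$ is close to $\varphi^*$.

The equal mixture of the alternatives $\delta_1=\pm\delta$, with $\nu=0$, has likelihood ratio $L(A(d))$, where $L(x)=e^{-\delta^2/2}\cosh(\delta x)$. The two tests have the same limiting size and power, so
\[
E_0\big[(\varphi^*-\varphi)\{L(A(d))-L(z)\}\big]\to0 .
\]
The integrand equals $|\varphi^*-\varphi|\,|L(A(d))-L(z)|$. Thus, for every $\eta>0$,
\[
E_0|\varphi^*-\varphi|\le P(|L(Z)-L(z)|\le\eta)+o(1),
\]
and so $E_0|\varphi^*-\varphi|\to0$.

We now use the standard second moment method (Ingster and Suslina, 2003). Let $n=\min(J,\lfloor\sqrt T\rfloor)$ and $l=\min(k,\lfloor T/n^2\rfloor)$. Then $n^2l\le T$ and, for some $\epsilon>0$ and all large $T$,
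\[
n^2l/T\ge\min(J^2k/T,\,1/4)\ge\epsilon^2 .
\]
Take $n^2$ disjoint intervals of length $l$ and divide them into $n$ groups of $n$. Choose one interval uniformly from each group, independently of each other and of $u$. For a fixed $H>0$, set $\nu_s=Hl^{-1/2}$ on the chosen intervals and $\nu_s=0$ elsewhere, so that $\nu\in\mathcal C(J,k)$.

Let $E_1$ denote expectation under this mixture with $\delta_1=0$, and let $L_1$ be its likelihood ratio. If $\widetilde\nu$ is an independent copy of $\nu$, then $\nu'\widetilde\nu/H^2$ is binomial with parameters $n$ and $1/n$. Hence
\[
E_0L_1^2=E\exp(\nu'\widetilde\nu)=\Big(1+\frac{e^{H^2}-1}{n}\Big)^n\le\exp(e^{H^2}-1).
\]
It follows that $E_1|\varphi^*-\varphi|\le(E_0L_1^2\;E_0|\varphi^*-\varphi|)^{1/2}\to0$. Under the mixture, $A(d)$ is normal with unit variance and mean $Hn\sqrt{l/T}\ge H\epsilon$. Therefore $\liminf E_1\varphi\ge\Phi(H\epsilon-z)$. The supremum over $\mathcal C(J,k)$ is at least $E_1\varphi$, and $H$ is arbitrary. \qed

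\end{document}
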